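# Exact Analysis of Soft Covering with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study soft covering over a discrete memoryless channel when the encoder sees the past outputs. We optimize over all fixed-length codes, under both total variation distance and relative entropy. For almost every channel, we determine the reliability function on an interval of rates above the threshold. It is given by a two-parameter Rényi function, and its dispersion is strictly smaller than the variance of the information density that governs i.i.d. codebooks. For every channel, we give single-letter upper and lower bounds at all rates, and we find the rate at which the exponent becomes infinite. For symmetric and for singular channels, we obtain the whole reliability function and, below a critical rate, the exact order of the optimal error.

## I. Introduction

An error exponent can be exact in two senses.

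1. It can describe the average performance of a random ensemble.
2. It can describe the best code. This is the reliability function, and it requires a converse for all codes.

For the soft covering lemma [1]–[3], the first question is well understood. Hayashi's exponent for relative entropy [4] is exact for i.i.d. codebooks [5], [6]. Yagli and Cuff [7] found the exponent for total variation (TV), and a quantum counterpart appears in [8]. Yassaee [9] determined the exact order under both measures.

Much less is known about the second question. He, Pradhan and Winter [10] solve it for noiseless channels and give separate upper and lower bounds for noisy ones. Bastani Parizi and Telatar [11] studied the problem with feedback. They showed that feedback does not lower the threshold rate, and gave a variable-length scheme for the binary symmetric channel.

This paper treats the second question for fixed-length codes with feedback. In channel coding, random codes have the best exponent near capacity even when feedback is allowed [12]. We show that the corresponding statement for soft covering fails for almost every channel, and we find the true exponent.

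Our encoder partitions the posterior of the message, as in posterior matching [13], [14]. It also treats a message according to how well that message is doing, an idea used in timid/bold coding [15]. The new ingredient is a potential function that controls both tails of the posterior while the output stays i.i.d. The converse combines a change of measure with Blackwell's approachability argument [16].

Two questions remain open here. Our bounds need not meet at intermediate rates for a general channel, and we do not determine the reliability function without feedback in general.

Section II states the problem and Section III gives the results. Sections IV and V prove the converse and the achievability. The potential estimate and the matching of the bounds are in the appendices.

## II. Notations and Definitions

The alphabets $\mathcal X,\mathcal Y$ are finite and logarithms are natural. Fix a channel $W$ and an input distribution $P_X$ of full support. The target is $Q=P_XW$, and we delete outputs with $Q(y)=0$. Put
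$$w_x(y)=\frac{W(y|x)}{Q(y)},\qquad \imath(x;y)=\log w_x(y),\qquad D_x=D(W(\cdot|x)\|Q).$$
Sums over $x$ that involve $w_x(y)$ omit the terms with $w_x(y)=0$. Let $b$ be the largest finite value of $|\imath|$. For $a\in\mathbb R^{\mathcal X}$, write $aw=\sum_xa_xw_x$.

With $(X,Y)\sim P_XW$, let $\Lambda_0(\lambda)=\log\mathbb E[e^{\lambda\imath(X;Y)}]$. Let $S_t$ be a sum of $t$ independent copies of $\imath(X;Y)$.

**Definition 1.** The channel is *singular* if, for each $y$, all finite values of $\imath(x;y)$ agree. It is *balanced* if the law of $\imath(x;Y)$ under $Y\sim W(\cdot|x)$ does not depend on $x$. Symmetric channels with uniform input are balanced.

**Definition 2.** For $\lambda>0$, $s\ne0$ and any distribution $P$ on $\mathcal X$, let
$$Z_s(P,y)=\frac1s\log\sum_xP(x)w_x(y)^{1+s},$$
$$\Lambda(\lambda,s)=\min_P\log\mathbb E_Q\big[e^{\lambda Z_s(P,Y)}\big],\qquad \Lambda(\lambda)=\sup_{s\ne0}\Lambda(\lambda,s).$$
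The minimum is over all $P$, whether or not $PW=Q$. The same two-parameter expression occurs in [10], [17], where it is used for strong converse exponents.

We use four elementary facts.

- If $Pw=1$, then $Z_s(P,y)=\frac1s\log\mathbb E_{PW}[e^{s\imath}|Y=y]$. This lies in $[-b,b]$, is nondecreasing in $s$, and tends to $g_P(y):=\mathbb E_{PW}[\imath|Y=y]$ as $s\to0$. For general $P$, $Z_s$ is within $b$ of $\frac1s\log Pw$.
- For $s\le\lambda$, the function $e^{\lambda Z_s(P,y)}$ is convex in $P$.
- The ratio $\Lambda(\lambda,s)/\lambda$ is nondecreasing in $\lambda$.
- We have $\Lambda(\lambda,\lambda)=\min_x\log\mathbb E_Q[w_x^{1+\lambda}]\ge0$. Let $x^*$ attain this minimum. Taking $P=\delta_{x^*}$ gives $\Lambda(\lambda,s)\le\Lambda(\lambda,\lambda)$ for $s\ge\lambda$. Taking $P=P_X$ for $s\le\lambda$ then gives $0\le\Lambda\le\Lambda_0$.

### A. Problem Statement

A feedback code of length $n$ consists of message probabilities $p_m$ and maps $x_t(m,y^{t-1})$. Following [10], it has *rate $R$* if $p_m\ge e^{-nR}$ for all $m$. This includes the usual codes with $\lfloor e^{nR}\rfloor$ equiprobable messages.

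The *weight* of a message is
$$L_m(y^t)=p_m\prod_{j\le t}w_{x_j(m,y^{j-1})}(y_j),$$
and its *level* is $\log L_m$. The induced output law $\mathsf P$ has density $f=\sum_mL_m$ with respect to the i.i.d. law $Q$. The two errors are
$$\mathsf{TV}=\mathbb E_Q[(1-f)_+],\qquad \mathsf D=\mathbb E_Q[f\log f-f+1].$$
Since $f\le e^{nb}$,
$$\mathsf D\le(1+nb)\,\mathsf{TV}.\tag{1}$$
Suppose an event $\mathcal A$ is determined by a stopping time at most $n$, and $f\notin(\frac12,2)$ at that time on $\mathcal A$. Data processing gives
$$\min\{\mathsf{TV},\mathsf D\}\ge\tfrac1{10}\big(\mathsf P(\mathcal A)+Q(\mathcal A)\big).\tag{2}$$

For each error measure, take $-\frac1n\log$ of its infimum over codes of rate $R$. Let $\underline E(R)$ be the smaller of the two lower limits and $\overline E(R)$ the larger of the two upper limits. When they agree, their common value is the *reliability function* $E(R)$.

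## III. Exact Order and Reliability Function

### A. A finite-length bound on TV distance

**Theorem 1.** *There is a feedback code with $M$ equiprobable messages such that*
$$\mathsf{TV}\le|\mathcal X|\sum_{t=0}^{n-1}\mathbb E\big[\min\{1,e^{S_t}/M\}\big].$$

*Proof.* We keep a set of live messages of total weight at most one. Initially all messages are live.

At each history, place the live messages on a circle of length one as disjoint arcs whose lengths are their weights. Cut the circle into arcs of lengths $P_X(x)$, with an independent uniform rotation. A message lying inside the arc of $x$ sends $x$. A message that is cut is dropped, and sends a fixed letter from then on. After output $y$, the live weight is at most $(P_Xw)(y)=1$.

A live message of weight $L$ stays live and sends $x$ with probability at most $P_X(x)$. It is dropped with probability at most $|\mathcal X|\min\{1,L\}$. By change of measure, the expected weight dropped at time $t$ is at most $|\mathcal X|\,\mathbb E[\min\{1,e^{S_t}/M\}]$.

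Each weight is a $Q$-martingale, and $f$ is at least the live weight. So $\mathsf{TV}$ is at most the expected total weight dropped. Some choice of rotations does no worse than the average. ∎

### B. Exact order for balanced and singular channels

**Theorem 2.** *Let the channel be balanced or singular, with $\operatorname{Var}[\imath(X;Y)]>0$. Suppose that $R=\Lambda_0'(\lambda)$ for some $\lambda\in(0,1)$. Then the smallest $\mathsf{TV}$ and the smallest $\mathsf D$ over feedback codes of rate $R$ are both*
$$\Theta\big(n^{-1/2}e^{-n(\lambda R-\Lambda_0(\lambda))}\big).$$
*Equiprobable messages suffice.*

Thus, for these channels, the order found in [9] for the relative entropy of a random code is the order of the best code. With feedback it is also the optimal order in TV.

### C. Bounds for every channel

**Theorem 3 (achievability).** *For every $R>0$,*
$$\underline E(R)\ge\sup_{\lambda>0}\,[\lambda R-\Lambda(\lambda)].$$
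*The supremum over $\lambda\le1$ is achieved with equiprobable messages.*

Call a function $s(\lambda)$ *admissible* if it is a nonzero constant, or if $s(\lambda)=\lambda/(\gamma_0+c\lambda)$ with $\gamma_0,c>0$.

**Theorem 4 (converse).** *For every admissible $s(\cdot)$ and all $R'>R>0$,*
$$\overline E(R)\le\sup_{\lambda>0}\,[\lambda R'-\Lambda(\lambda,s(\lambda))].$$

In particular, Theorem 4 holds for codes without feedback.

**Corollary 1.** *Let*
$$R_\infty=\sup_{s\ne0}\min_P\max_yZ_s(P,y).$$
*Then $E(R)=\infty$ for $R>R_\infty$, and $\overline E(R)\le-\log\min_yQ(y)$ for $R<R_\infty$.*

*Proof.* The first claim follows from $\Lambda(\lambda)\le\lambda R_\infty$. For the second, choose $s$ with $R':=\min_P\max_yZ_s(P,y)>R$. Then $\Lambda(\lambda,s)\ge\lambda R'+\log\min_yQ(y)$, and Theorem 4 applies. ∎

**Corollary 2.** *For a balanced or singular channel and $R\ne\max\imath$,*
$$E(R)=\sup_{\lambda>0}[\lambda R-\Lambda_0(\lambda)].$$

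This follows from Theorem 3, inequality (4) below and Cramér's theorem.

**Remark 1.** Both ensemble exponents in [9] are built from $\log\mathbb E_Q[e^{\lambda Z_s(P_X,Y)}]$. Relative entropy uses $s=\lambda$ with $\lambda\le1$. TV uses $s=\lambda/(1-\lambda)$ with $\lambda\le\frac12$. For a nonsingular channel this function increases strictly with $s$. Theorem 3 therefore exceeds the ensemble TV exponent at every $R>I(X;Y)$.

### D. The reliability function of almost every channel

Let $P^*$ minimize the mutual information $\sum_xP(x)D_x$ subject to $PW=Q$. Let $I$ be the minimum and $\mathcal S$ the support of $P^*$. For vectors $a$ supported on $\mathcal S$ with $\sum_xa_x=0$, put
$$A(a)=\operatorname{Var}_Q[g_{P^*}+aw],\qquad B(a)=\operatorname{Var}_{P^*W}[\imath]+2\sum_xa_xD_x,$$
$$V_{\rm fb}=\min\{B(a):A(a)\le B(a)\}.$$

**Definition 3.** The pair $(W,Q)$ is *regular* if:

1. $P^*$ is unique, and the rows of $W$ indexed by $\mathcal S$ span all the rows;
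2. $W$ restricted to $\mathcal S$ is nonsingular;
3. $D_x$ is not constant on $\mathcal S$;
4. $V_{\rm fb}>0$.

For $|\mathcal X|,|\mathcal Y|\ge2$, Lebesgue-almost every $(P_X,W)$ gives a regular pair (Appendix C).

**Theorem 5.** *For a regular pair there is $R_1>I$ such that, for $I<R<R_1$,*
$$E(R)=\sup_{\lambda>0}\ \inf_{s\ne0}\ \max_P\left\{\lambda R-\log\sum_yQ(y)\Big(\sum_xP(x)w_x(y)^{1+s}\Big)^{\lambda/s}\right\}.\tag{3}$$
*Equiprobable messages achieve this exponent. Moreover,*
$$E(R)=\frac{(R-I)^2}{2V_{\rm fb}}+O\big((R-I)^3\big),\qquad V_{\rm fb}<\operatorname{Var}_{P^*W}[\imath].$$

**Remark 2.** The exponents of i.i.d. codebooks have $\operatorname{Var}_{P^*W}[\imath]$ in place of $V_{\rm fb}$. For the Z-channel with $W(0|0)=1$, $W(1|1)=\frac12$ and $P_X(1)=0.9$, these two numbers are about $0.0407$ and $0.0046$. Near the threshold, the optimal exponent is almost nine times the random coding exponent.

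## IV. Exact Analysis for the Converse

### A. Balanced and singular channels

For a balanced channel, the level increments of the transmitted message are i.i.d., whatever the encoder does. For a singular channel, the sum of the increments is the same for all messages of positive weight, and under $Q$ it has the law of $S_n$.

In either case, a sum of at least $nR+\log2$ forces $f\notin(\frac12,2)$. By (2),
$$\min\{\mathsf{TV},\mathsf D\}\ge\tfrac1{10}\,\mathbb P[S_n\ge nR+\log2].\tag{4}$$

Under the assumptions of Theorem 2, tilt by $e^{\lambda S_n}$, so that the mean of $S_n$ becomes $nR$. By the Berry–Esseen theorem, a long enough fixed interval starting at $nR+\log2$ has tilted probability $\Omega(n^{-1/2})$. Undoing the tilt gives the lower bound in Theorem 2.

### B. Proof of Theorem 4 for constant $s$

Let $E$ denote the right side in Theorem 4. It is nonnegative, and we may assume it is finite.

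For every $P$ there is a distribution $T$ on $\mathcal Y$ with
$$\mathbb E_T[Z_s(P,Y)]\ge R',\qquad D(T\|Q)\le E.\tag{5}$$
If $Z_s(P,\cdot)$ takes the value $+\infty$, use $T=Q$. Otherwise restrict $T$ to the outputs where $Z_s$ is finite. The Gibbs variational formula and the minimax theorem give
$$\min_T\sup_{\lambda>0}\big[\lambda(R'-\mathbb E_TZ_s)+D(T\|Q)\big]=\sup_{\lambda>0}\big[\lambda R'-\log\mathbb E_Qe^{\lambda Z_s}\big]\le E,$$
which is (5).

Fix $R''\in(R,R')$. Each $Z_s(\cdot,y)$ is continuous with values in the extended real line. By compactness, finitely many $T$ and one constant $K$ suffice in the following sense. For each $P$, one of these $T$ has $D(T\|Q)\le E$, has $Z_s\ge-K$ on its support, and satisfies $\mathbb E_T[\min\{Z_s,K\}]\ge R''$.

Given a code, let
$$H_t=\frac1s\log\sum_{m:L_m>0}L_m(y^t)^{1+s}.$$
Then $H_0\ge\log\min_mp_m\ge-nR$. Also $H_{t+1}-H_t=Z_s(P_t,y_{t+1})$, where $P_t$ is the law of the next letter when $m$ is drawn with probability proportional to $L_m^{1+s}$.

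Draw each output from the $T$ associated with $P_t$. If all weights vanish, continue with $Q$. Apply Chebyshev's inequality for martingales with bounded increments. With probability at least $\frac12$, both of the following hold:

- the log-likelihood ratio with respect to $Q$ is at most $nE+o(n)$;
- either $f=0$, or $H_n\ge n(R''-R)-o(n)$.

If $\frac12<f<2$, then $H_n\le(1+1/|s|)\log2$. Hence $Q[f\notin(\frac12,2)]\ge e^{-nE-o(n)}$, and (2) completes the proof.

### C. Proof of Theorem 4 for $s(\lambda)=\lambda/(\gamma_0+c\lambda)$

Use $\lfloor n/k\rfloor$ blocks of length $k=\lfloor\sqrt n\rfloor$. We follow a set $\mathcal G$ of messages, initially all of them. At the start of each block we choose $\lambda>0$ by a rule given below, and put $\gamma=\gamma_0+c\lambda$ and $s=\lambda/\gamma$.

For each block output, sort the surviving messages of $\mathcal G$ by their level increment $\rho$ over the block. There are at most $J=(k+1)^{|\mathcal X||\mathcal Y|}$ classes. Write the final weight of a class as $e^{-\kappa}$ times the weight of $\mathcal G$ at the start of the block.

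Each channel use multiplies $\sum_{\rm classes}e^{s\rho-\kappa}$ by $e^{sZ_s(P,y)}$, for some $P$ determined by the past. Therefore
$$\mathbb E_Q\Big[\Big(\sum_{\rm classes}e^{s\rho-\kappa}\Big)^\gamma\Big]\ge e^{k\Lambda(\lambda,s)}\ge e^{k(\lambda R'-E)}.$$

Take the class with the largest term as the next $\mathcal G$, and let $\Xi=e^{\lambda\rho-\gamma\kappa}$ for that class. Set $\Xi=0$ if no message survives. Then
$$\mathbb E_Q\Xi\ge J^{-\gamma}e^{k(\lambda R'-E)}.$$

Draw the block output from the law $Q'$ proportional to $Q\,\Xi\,\mathbf 1\{\Xi\ge\frac12\mathbb E_Q\Xi\}$. On its support, $d=\log(Q'/Q)$ satisfies $-\log2\le d\le\log(2\Xi/\mathbb E_Q\Xi)$. It follows that
$$\lambda u_1+u_2\le0,\tag{6}$$
where
$$u_1=kR'-\rho+c(\kappa-\log J),\qquad u_2=d+\gamma_0(\kappa-\log J)-kE-\log2.$$
Clearly $|\rho|,|d|=O(k)$ and $\kappa\ge-kb$. Since $\gamma\ge\max\{\gamma_0,c\lambda\}$, inequality (6) also gives $\kappa\le O(k)$. So $|u_1|,|u_2|=O(k)$, uniformly in $\lambda$.

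Let $\Sigma_1,\Sigma_2$ be the sums of $u_1,u_2$ over the earlier blocks, and let $\xi=n^{-3/4}$. Choose $\lambda=e^{\xi(\Sigma_1-\Sigma_2)}$. By (6), one block multiplies $e^{\xi\Sigma_1}+e^{\xi\Sigma_2}$ by at most $1+O(\xi^2k^2)$. Thus $\Sigma_1,\Sigma_2\le O(n^{3/4})$ on every path.

Stop when $\sum\kappa\le-\log2$ for the first time, or else after the last block. At that time $\sum\kappa\ge-O(k)$, so $\sum d\le nE+o(n)$. The stopped paths therefore have $Q$-probability at least $e^{-nE-o(n)}$.

In the first case, $\mathcal G$ has weight at least $2$. In the second, $\sum\rho\ge nR'-o(n)$, so every message in $\mathcal G$ has weight at least $2$. Thus $f\ge2$ on every stopped path, and (2) applies. ∎

## V. Exact Analysis for the Achievability

### A. Upper bounds in Theorem 2

For relative entropy, [9, Theorem 2] shows that an i.i.d. codebook has the stated order in expectation.

For TV, take $M=\lfloor e^{nR}\rfloor$ and $u=S_t-\log M$. Tilting gives
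$$\mathbb E[\min\{1,e^u\}]=M^{-\lambda}e^{t\Lambda_0(\lambda)}\,\widetilde{\mathbb E}\big[e^{-\lambda u}\min\{1,e^u\}\big].$$
The last integrand decays exponentially in both directions. By Berry–Esseen, every unit interval has tilted probability $O((t+1)^{-1/2})$. Since $\Lambda_0(\lambda)>0$, summing in Theorem 1 gives the stated order. ∎

### B. A family of input distributions

We turn to Theorem 3. Fix $\lambda>0$ and $\delta\in(0,1)$, and write $\Lambda=\Lambda(\lambda)$. Let $\mathcal H=\{aw:\sum_xa_x=0\}$.

**Lemma 1.** *There exist $\bar s\ge1$, a constant $C$, a function $h\in\mathcal H$, and distributions $P_s$ for $s\in[-\bar s,\lambda]\setminus\{0\}$ with the following properties. Write $P_c=P_{-\bar s}$.*

1. *$P_\lambda=\delta_{x^*}$ and $P_cw=1$.*
2. *$\mathbb E_Q[e^{\lambda Z_s(P_s,Y)}]\le e^\Lambda+\delta$ for all $s$, and $\mathbb E_Q[e^{\lambda(g_{P_c}+h)}]\le e^\Lambda+\delta$.*
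3. *$|P_sw-1|\le C|s|$ for all $s$. For $s<\lambda$, also $\min_xP_s(x)\ge1/C$ and $|Z_s(P_s,\cdot)|\le C$.*

*Proof.* For $s<\lambda$, mix a minimizer in $\Lambda(\lambda,s)$ with $P_X$, giving $P_X$ the proportion $\delta e^{-\lambda b}$. Convexity gives the first bound in item 2.

That bound controls $Z_s$, and hence $\frac1s\log P_sw$, from above. Since $P_sw$ is bounded away from zero and infinity, we get $\operatorname{sign}(s)(P_sw-1)\le C|s|$. The function $P_sw-1$ has mean zero under $Q$, so the bound is two-sided after enlarging $C$. Item 3 follows.

Along a sequence $s\to0$, we have $P_s\to P_c$ and $(P_sw-1)/s\to h\in\mathcal H$. Then $P_c$ has full support, $P_cw=1$, and $Z_s(P_s,\cdot)\to g_{P_c}+h$. This gives the second bound in item 2.

Finally, let $\imath_{\min}(y)$ be the least finite value of $\imath(x;y)$. For $s<-1$, every $P$ satisfies $Z_s(P,y)\ge(1+1/s)\imath_{\min}(y)$. Hence $\mathbb E_Q[e^{\lambda\imath_{\min}}]\le e^\Lambda$. On the other hand, $Z_s(P_c,y)\to\imath_{\min}(y)$ as $s\to-\infty$. So for large $\bar s$ we may redefine $P_{-\bar s}=P_c$. ∎

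### C. The potential

We measure levels relative to a moving reference. Messages far above or below the reference use the distributions $P_s$, with $s$ changing slowly with the level. Their effect on the output law is small, and the other messages cancel it.

For small $\varepsilon>0$, define $\Gamma$ by
$$\Gamma(0)=0,\qquad \Gamma'(u)=e^{-\varepsilon(u-3)_+}.$$
Let $N_1$ satisfy $\Gamma'(\log N_1)=\varepsilon$, and let $v_-<0$ satisfy $e^{-\bar sv_-}=N_1/\varepsilon^2$. Put
$$\sigma_-(v)=-\bar s\,e^{-\varepsilon(v_--v)_+},\qquad U_-(v)=\exp\int_0^v\sigma_-.$$
The function $U_-$ is bounded. Set
$$u_\infty=\sup U_-,\qquad q_0=\Gamma'(\log u_\infty),\qquad \eta=\frac{\varepsilon q_0^2}{64u_\infty}.$$
Next put
$$\sigma_+(v)=\begin{cases}\eta e^{\varepsilon v},&v\le0,\\ \min\{\lambda,\ \eta e^{\varepsilon(v-v_+)_+}\},&v>0,\end{cases}\qquad U_+(v)=\exp\int_{-\infty}^v\sigma_+.$$
Here $v_+>0$ is chosen so large that $U_+(v_+)\ge eu_\infty/\varepsilon$ and $eU_-(v_+)\le\eta$. Let $\bar v$ be the first point at which $\sigma_+=\lambda$.

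For a finitely supported probability measure $\mu$ on $\mathbb R$, define
$$N_\pm=\int U_\pm\,d\mu,\qquad \Phi(\mu)=\log N_+-\Gamma(\log N_-).$$
Let $\Lambda_\delta=\lambda\delta+\log(e^\Lambda+2\delta)$.

**Lemma 2.** *Let $\varepsilon$ be small enough, and suppose $0\le\Phi(\mu)\le1$. There are distributions $\widetilde P^v$ on $\mathcal X$ and numbers $\Delta(y)$ such that:*

1. *$\widetilde P^v=\delta_{x^*}$ for $v\ge\bar v$, and $\min_x\widetilde P^v(x)\ge1/(2C)$ for $v<\bar v$.*
2. *$\int\widetilde P^vw\,d\mu(v)=1$ and $\mathbb E_Q[e^{\lambda\Delta}]\le e^{\Lambda_\delta}$.*
3. *$\Phi(\mu_y)\le\Phi(\mu)$ for every $y$, where $\mu_y$ puts mass $\mu(v)\widetilde P^v(x)w_x(y)$ at $v+\imath(x;y)-\Delta(y)$.*

The proof is in Appendix A.

### D. Construction of the code

First suppose that $M$ equiprobable messages can be divided at will, with each part keeping the level that a whole message would have. Let $\mu$ be the distribution of weight over levels minus a reference $z_t$.

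Choose $z_0=-\log M+O(1)$ so that $\Phi=0$. At each step apply Lemma 2 and add $\Delta(y)$ to the reference. If $\Phi$ becomes negative, lower the reference until $\Phi=0$. This is possible because $\Phi$ increases continuously to infinity as the reference decreases. The total weight stays equal to one, and
$$\mathbb E_Q[e^{\lambda z_t}]=O\big(M^{-\lambda}e^{t\Lambda_\delta}\big).\tag{7}$$
At most $(n+1)^{|\mathcal X||\mathcal Y|}$ levels occur at any history.

**Equiprobable messages, $\lambda\le1$.** If $N$ live messages have relative level $v$, assign $\lfloor N\widetilde P^v(x)\rfloor$ of them to $x$ and drop the rest. The live weight at each level stays below the weight in the divisible system.

No message with $v\ge\bar v$ is dropped. So the weight dropped at time $t$ is at most
$$\min\{1,\operatorname{poly}(n)e^{z_t}\}\le\operatorname{poly}(n)e^{\lambda z_t}.$$
As in Theorem 1, (7) gives
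$$\mathsf{TV}\le\operatorname{poly}(n)M^{-\lambda}e^{n\Lambda_\delta}.\tag{8}$$

**All $\lambda$.** Regard the $M$ messages as *parents*. Assume for the moment that, along any output path, each parent can be split once, in any proportions bounded away from zero.

Suppose $N\ge1$ unsplit parents have relative level $v<\bar v$. Assign $\lfloor(N-1)\widetilde P^v(x)\rfloor$ of them to $x$. At most $|\mathcal X|$ parents remain. Splitting these realizes $\widetilde P^v$ exactly, with proportions bounded away from zero.

After its first letter, a fragment always sends $x^*$, and we record its weight in $\mu$ at the point $\bar v$. If the total fragment weight exceeds $n^{-2}$, we give up. Until then, moving fragments to $\bar v$ raises $\Phi$ by $O(n^{-2})$ per step. Hence $\Phi\le1$ throughout, Lemma 2 applies, and $f=1$ exactly. The estimate (7) holds on these paths.

Let $\Psi_t$ be the sum of the $(1+\lambda)$th powers of the fragment weights. A parent being split has weight at most $\min\{1,e^{z_t+\bar v}\}$, and $\mathbb E_Q[w_{x^*}^{1+\lambda}]\le e^\Lambda$. So, before we give up,
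$$\mathbb E_Q[\Psi_{t+1}|y^t]\le e^{\Lambda}\Psi_t+\operatorname{poly}(n)e^{\lambda z_t}.$$
There are only polynomially many fragments, so giving up at time $t$ requires $\Psi_t\ge1/\operatorname{poly}(n)$. Markov's inequality and (7) again give (8).

It remains to implement the splits. Build each parent from actual messages with the following relative sizes:

- $n^4$ messages of size $1$;
- for each letter except the last, $n^2$ pairs of sizes $1$ and $1+2^{-j}$, where $1\le j\le n^2$.

Each letter except the last takes one message from each of its pairs, chosen by the binary digits of the fractional part of its required amount. It makes up the integer part with unit messages. The last letter takes what remains.

For large $n$, this realizes every required split to within $O(2^{-n^2})$. The resulting change in $f$ is $O(2^{-n^2}e^{nb})$. With $M=\lfloor e^{nR}/(2n^4)\rfloor$, every actual message has probability at least $e^{-nR}$.

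Letting $\delta\to0$ in (8) and using (1) proves Theorem 3. ∎

## Appendix A: Proof of Lemma 2

Constants in $O(\cdot)$ may depend on the channel, $P_X$, $\lambda$ and $\delta$, but not on $\varepsilon$ or $\mu$. All integrals are with respect to $\mu$.

**1) The basic assignment.** Since $N_+\ge1$ and $\Phi\le1$, we have $N_-\ge1/e$ and $N_+\le eu_\infty$. Define
$$q=\Gamma'(\log N_-)\in[q_0,1],\qquad \alpha=\frac{U_+}{N_+},\qquad \beta=\frac{qU_-}{N_-},$$
$$k=1-q-\alpha,\qquad \phi=-(k+\beta).$$
Then $\int\phi=0$. Divide the line into $\mathcal L=(-\infty,v_-]$, $\mathcal M=(v_-,v_+)$ and $\mathcal R=[v_+,\infty)$. Choose $s(v)$ as follows.

- On $\mathcal R$, take $s=\sigma_+$. Here $\alpha\ge1/\varepsilon$ and $U_-/N_-\le\eta\le\sigma_+$.
- On $\mathcal M$, take $s=-\bar s$.
- On $\mathcal L$ with $q\ge\varepsilon$, take $s=\sigma_-$. Here $\beta\ge1/\varepsilon$ and $|k|\le2$.
- On $\mathcal L$ with $q<\varepsilon$, take $s=\beta\sigma_-/(k+\beta)$. Here $\Phi\ge0$ gives $N_+\ge e^3$, while $U_+\le2$. So $k\ge\frac12$.

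In both cases, on $\mathcal L$ we have
$$-\phi\ge\beta/2,\qquad \alpha\sigma_+\le2\eta|\sigma_-|\le\varepsilon\beta|\sigma_-|.\tag{9}$$
Put $P^v=P_{s(v)}$ and $Z^v=Z_{s(v)}(P^v,\cdot)$. Define
$$\mathcal E=\int_{\mathcal M\cup\mathcal R}\alpha\sigma_++\int_{\mathcal L\cup\mathcal M}\beta|\sigma_-|,\qquad \mathcal E_c=\int_{\mathcal M}\alpha\sigma_+.$$
Then $0<\mathcal E=O(1)$, $\mathcal E_c\le\eta$, and
$$\int_{\mathcal R}U_-/N_-\le\int_{\mathcal R}\sigma_+\le\varepsilon\mathcal E.\tag{10}$$
The integral $\int_{\mathcal L}|s|$ is at most $\varepsilon\mathcal E$ if $q\ge\varepsilon$, and at most $2\min\{\mathcal E,\varepsilon\bar s\}$ otherwise. By Lemma 1, the output imbalance $r=\int(P^vw-1)\in\mathcal H$ satisfies $r=O(\min\{\varepsilon,\mathcal E\})$.

**2) A correction.** If $\int_{\mathcal L}\beta\ge q/4$, put $t=\mathcal E_c/\int_{\mathcal L}\phi$. By (9), $|t|\le8\mathcal E_c/q$. Otherwise put $t=0$. In that case $\int_{\mathcal M}\beta\ge q/2$, so $\mathcal E\ge q_0/2\ge\mathcal E_c/\varepsilon$. In both cases,
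$$t\int_{\mathcal L}\phi=\mathcal E_c+O(\varepsilon\mathcal E).$$

Define functions of $y$ by
$$r_0=\frac{r+th\,\mu(\mathcal L)}{\mu\{v<\bar v\}},\qquad \zeta_v=\mathbf 1\{v<\bar v\}\big(th\,\mathbf 1\{v\in\mathcal L\}-r_0\big).$$
The denominator is at least $1-\varepsilon$. The choice of $\eta$ gives
$$\zeta_v=O(\varepsilon),\qquad \zeta_v^2=O(\varepsilon\mathcal E),\qquad q\zeta_v=O(\mathcal E).\tag{11}$$
Also $0\le\int_{v\ge\bar v}\phi\le\mathcal E/\lambda$. Since $\int\phi=0$,
$$\int\zeta_v\phi=\mathcal E_ch+O(\varepsilon\mathcal E).\tag{12}$$

Fix a linear right inverse $\mathsf J$ of $a\mapsto aw$, from $\mathcal H$ to the vectors of sum zero. Set $\widetilde P^v=P^v+\mathsf J\zeta_v$. For small $\varepsilon$ these distributions satisfy item 1, and $\int\widetilde P^vw=1$.

**3) The shift.** Let
$$G=\frac1{\mathcal E}\left[\int_{\mathcal R}\alpha\sigma_+e^{\lambda Z^v}+\int_{\mathcal L\cup\mathcal M}\beta|\sigma_-|e^{\lambda Z^v}+\mathcal E_ce^{\lambda(g_{P_c}+h)}\right],$$
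$$\Delta=\delta+\frac1\lambda\log(G+\delta).$$
Lemma 1 gives $\mathbb E_QG\le e^\Lambda+\delta$. This proves item 2 and shows that $\Delta=O(1)$.

**4) The change in the potential.** Fix $y$ and put
$$K_\sigma(v)=\sum_xP^v(x)w_x(y)e^{\sigma(\imath(x;y)-\Delta)}.$$
Define $\widetilde K_\sigma$ in the same way from $\widetilde P^v$. For $\sigma\in[-\bar s,\lambda]$,
$$\widetilde K_\sigma=K_\sigma+\zeta_v+O(\varepsilon|\sigma|).$$
On $\mathcal L\cup\mathcal M$, we have $K_{\sigma_-}=1+O(|\sigma_-|)$, and this quantity is bounded away from zero. Hence, on that set,
$$\log\widetilde K_{\sigma_-}=\log K_{\sigma_-}+\zeta_v+O(\varepsilon|\sigma_-|+\zeta_v^2).$$

The functions $\log|\sigma_\pm|$ are $\varepsilon$-Lipschitz. So for $u=O(1)$,
$$U_\pm(v+u)=U_\pm(v)\,e^{\sigma_\pm(v)(u+O(\varepsilon))}.$$
Let $N'_\pm$ be the integrals of $U_\pm$ under $\mu_y$. Using $\log u\le u-1$ and (9),
$$\log\frac{N_+'}{N_+}\le\int\alpha(\widetilde K_{\sigma_+}-1)+O(\varepsilon\mathcal E).$$

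For $N_-'$, discard $\mathcal R$ and apply Jensen's inequality. With (10) and (11), this gives $\log(N_-'/N_-)\ge\chi$, where $\chi=O(1)$ and
$$q\chi=\int_{\mathcal L\cup\mathcal M}\beta\log\widetilde K_{\sigma_-}+O(\varepsilon\mathcal E)=O(\mathcal E).$$
Since $\Gamma$ is increasing and $\log\Gamma'$ is $\varepsilon$-Lipschitz,
$$\Gamma(\log N_-')-\Gamma(\log N_-)\ge q\chi-O(\varepsilon\mathcal E).$$

Combine these estimates, subtract $(1-q)\int(\widetilde K_0-1)=0$, and replace $\widetilde K$ by $K$. By (10)–(12),
$$\Phi(\mu_y)-\Phi(\mu)\le\int\Upsilon+\mathcal E_ch+O(\varepsilon\mathcal E),$$
where
$$\Upsilon=\alpha(K_{\sigma_+}-1)-\mathbf 1\{v<v_+\}\,\beta\log K_{\sigma_-}-(1-q)(K_0-1).$$

**5) The three regions.** On $\mathcal R$, we have $K_0-1=O(\sigma_+)$ and $\alpha\ge1/\varepsilon$. Thus
$$\Upsilon=\alpha\big(e^{\sigma_+(Z^v-\Delta)}-1\big)+O(\varepsilon\alpha\sigma_+).$$
On $\mathcal M$, we have $K_0=1$ and $\sigma_+\le\eta$. Thus
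$$\Upsilon=\alpha\sigma_+\big(g_{P_c}-\Delta+O(\varepsilon)\big)+\beta|\sigma_-|(Z^v-\Delta).$$
On $\mathcal L$, inequality (9) gives the equality in
$$\Upsilon=-k(K_0-1)-\beta\log K_{\sigma_-}+O(\varepsilon\beta|\sigma_-|)\le\beta|\sigma_-|\big(Z^v-\Delta+O(\varepsilon)\big).$$
If $q\ge\varepsilon$, the inequality holds because $k(K_0-1)=O(\varepsilon\beta|\sigma_-|)$. If $q<\varepsilon$, it follows from $k>0$ and the convexity of $\sigma\mapsto\log K_\sigma$:
$$k(K_0-1)+\beta\log K_{\sigma_-}\ge k\log K_0+\beta\log K_{\sigma_-}\ge(k+\beta)\log K_{s(v)}.$$

Finally, $u\le(e^{\sigma u}-1)/\sigma\le(e^{\lambda u}-1)/\lambda$ for $0<\sigma\le\lambda$. Applying this to each term,
$$\Phi(\mu_y)-\Phi(\mu)\le\mathcal E\left[\frac{Ge^{-\lambda\Delta}-1}{\lambda}+O(\varepsilon)\right]\le\mathcal E\left[\frac{e^{-\lambda\delta}-1}{\lambda}+O(\varepsilon)\right].$$
This is negative for small $\varepsilon$. ∎

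## Appendix B: The Optimal Parameters and Proof of Theorem 5

**1) Expansion.** The unique minimizer $P^*$ is a vertex, so the rows indexed by $\mathcal S$ are linearly independent. Thus $A$ is a strictly convex quadratic function. Taylor expansion gives
$$Z_s(P^*+sa,\cdot)=g_{P^*}+aw+O(s),\qquad \mathbb E_QZ_s=I+\tfrac s2\big(B(a)-A(a)\big)+O(s^2).$$
With $s=\tau\lambda$, it follows that
$$\log\mathbb E_Qe^{\lambda Z_s(P^*+sa,Y)}=\lambda I+\tfrac{\lambda^2}2\big[(1-\tau)A(a)+\tau B(a)\big]+O\big(\lambda(\lambda+|s|)^2\big).\tag{13}$$

For $\tau<1$, let $V(\tau)$ be the minimum of the bracket over $a$. Let $a_0$ minimize $A$. Completing the square gives
$$V(\tau)=(1-\tau)A(a_0)+\tau B(a_0)-\frac{\omega\tau^2}{1-\tau},$$
where $\omega>0$ by condition 3. Thus $V''<0$, and $V\to-\infty$ as $\tau\uparrow1$. Condition 2 gives $A(0)<B(0)$, so also $V\to-\infty$ as $\tau\to-\infty$.

Hence $V$ has a unique maximizer $\tau^*$, and Lagrange duality gives $V(\tau^*)=V_{\rm fb}$. Since $a=0$ is strictly feasible and $B$ is a nonconstant affine function, $V_{\rm fb}<B(0)=\operatorname{Var}_{P^*W}[\imath]$.

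**2) The minimum over $P$.** Subtract $\lambda I$ from the left side of (13) and divide by $\lambda^2$. The result is analytic in $(\lambda,\tau,a)$ near $\lambda=0$. For $\tau$ in a compact subset of $(-\infty,1)$, the implicit function theorem gives an analytic critical point $a(\lambda,\tau)$.

This point minimizes over all $P$. Indeed, for $x\notin\mathcal S$ there is a vector $n^x$ supported on $\mathcal S\cup\{x\}$ with $n^x_x=1$ and $n^xw=0$. Uniqueness of $P^*$ gives $\sum_{x'}n^x_{x'}D_{x'}>0$. The derivative of $\mathbb E_Qe^{\lambda Z_s}$ in this direction is $\lambda\big(\sum_{x'}n^x_{x'}D_{x'}+o(1)\big)>0$. Convexity in $P$ proves the claim.

Therefore, for $\tau\ne0$,
$$\Lambda(\lambda,\tau\lambda)=\lambda I+\lambda^2F(\lambda,\tau),$$
where $F$ is analytic, also across $\tau=0$, and $F(0,\tau)=V(\tau)/2$.

**3) The supremum over $s$.** Fix a small closed interval around $\tau^*$. At each endpoint take the minimizing $a$. The bracket in (13) is then the tangent line to $V$ at that endpoint. Beyond the endpoint, this line is at most $V_{\rm fb}-c_1(1+|\tau|)$ for some $c_1>0$.

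For small $s_0$ and small $\lambda$, (13) therefore excludes every $s\in[-s_0,\lambda]$ with $s/\lambda$ outside the interval. Values $s>\lambda$ do no better than $s=\lambda$. For $s<-s_0$ and small $\lambda$,
$$\Lambda(\lambda,s)\le\log\mathbb E_Qe^{\lambda Z_{-s_0}(P^*,Y)}<\lambda I,$$
since nonsingularity gives $\mathbb E_QZ_{-s_0}(P^*,Y)<I$.

Thus $\Lambda(\lambda)=\lambda I+\lambda^2F(\lambda,\tau(\lambda))$ for small $\lambda$, where the maximizer $\tau(\lambda)$ is analytic and $\tau(0)=\tau^*$. In particular,
$$\Lambda(\lambda)=\lambda I+\tfrac12V_{\rm fb}\lambda^2+O(\lambda^3).\tag{14}$$

**4) Choice of an admissible function.** For $R'$ slightly above $I$, let $\lambda_*$ be the small solution of $\Lambda'(\lambda_*)=R'$, and put $s_*=\lambda_*\tau(\lambda_*)$. At this point $\partial_s\Lambda=0$ and $\partial_\lambda\Lambda=R'$. We show that, for $R<R'$,
$$\overline E(R)\le\lambda_*R'-\Lambda(\lambda_*).\tag{15}$$

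*Case I: $s_*<0$.* The function $Z_{s_*}$ is convex in $P$. The minimax theorem gives
$$\Lambda(\lambda,s_*)=\max_T\Big[\lambda\inf_P\mathbb E_TZ_{s_*}(P,Y)-D(T\|Q)\Big],$$
where $P$ ranges over distributions of full support. This is convex in $\lambda$, and its derivative at $\lambda_*$ is $R'$. Theorem 4 with constant $s=s_*$ gives (15).

*Case II: $s_*\ge0$.* For small $\lambda_*$, this requires $\tau^*\ge0$. Since $V$ is concave and $V(0)\ge0$, we have $V\ge V_{\rm fb}/3$ on $[\theta/2,\theta]$ for all positive $\theta$ near $\tau^*$. Fix $\lambda_0>0$ so that $F\ge V_{\rm fb}/8$ on these intervals when $\lambda\le\lambda_0$. Consider the admissible function
$$s_\theta(\lambda)=\frac{\theta\lambda}{1+\lambda/\lambda_0}.$$
For $\lambda\le\lambda_0$, we have $s_\theta/\lambda\in[\theta/2,\theta]$. For $\lambda>\lambda_0$, we have $s_\theta/\lambda_0\in[\theta/2,\theta]$ and $\Lambda(\lambda,s_\theta)/\lambda\ge\Lambda(\lambda_0,s_\theta)/\lambda_0$. Hence, for all $\lambda$,
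$$\Lambda(\lambda,s_\theta(\lambda))\ge\lambda I+\lambda\min\{\lambda,\lambda_0\}V_{\rm fb}/8.\tag{16}$$

The left side has second derivative $V(\theta)+O(\lambda)$. It is therefore convex on some interval $[0,\lambda_1]$, with $\lambda_1\le\lambda_0$ independent of $\theta$. If $R'-I<\lambda_1V_{\rm fb}/8$, then by (16) larger values of $\lambda$ do not affect the supremum in Theorem 4.

If $s_*>0$, choose $\theta$ with $s_\theta(\lambda_*)=s_*$. The convex function has derivative $R'$ at $\lambda_*$, which gives (15). If $s_*=0$, let $\theta\downarrow0$ and use uniform convergence on $[0,\lambda_1]$.

Now let $R'\downarrow R$ in (15). The limit is a value of $\lambda R-\Lambda(\lambda)$ with $\lambda<1$, so it matches Theorem 3. This proves (3), and (14) gives the expansion of $E(R)$. ∎

## Appendix C: Almost Every Channel Is Regular

We work with strictly positive $(P_X,W)$ and use the fact that a nonzero real-analytic function vanishes only on a null set.

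Suppose $|\mathcal X|\le|\mathcal Y|$. Almost surely the rows are independent, so $P^*=P_X$ and conditions 1 and 2 hold. Condition 3 holds when $P_X$ is close to a point mass, and hence almost everywhere.

Condition 4 can fail only if $B(a_0)=0$. After multiplication by a Gram determinant, $B(a_0)$ is analytic. For a channel whose rows have disjoint supports, $B(a_0)=-\operatorname{Var}[\log P_X(X)]$, which is nonzero for nonuniform $P_X$. By continuity, it is nonzero for nearby positive channels. So condition 4 holds almost everywhere.

Suppose $|\mathcal X|>|\mathcal Y|$. Almost surely any $|\mathcal Y|$ rows are independent, and $Q$ is not in the span of fewer rows. Also, almost surely, the linear relation among any $|\mathcal Y|+1$ rows is not satisfied by their entropies, since entropy is strictly concave.

The linear program defining $P^*$ then has nondegenerate vertices and nonzero reduced costs. This gives condition 1. For each possible support, the pair formed by $P^*$ and the corresponding square channel has a density. Conditions 2–4 follow from the square case. ∎
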